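\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\um}{u_{\min}}
\newcommand{\cl}{\underline c}
\newcommand{\ch}{\overline c}
\newcommand{\vl}{\underline v}
\newcommand{\vh}{\overline v}
\newcommand{\Bl}{\underline B}
\newcommand{\Bh}{\overline B}
\newcommand{\ql}{\underline q}
\newcommand{\uh}{\overline u}
\newcommand{\pmc}{\pi^{\mathrm{mc}}}
\newcommand{\pcr}{\pi^{\mathrm{cr}}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\title{A Sharp Folk Theorem for the Sale of Consumer Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data broker without commitment power makes one dataset--price offer per period to a producer whose cost is private. \citet{li} proves a folk theorem for this game under a regularity assumption and a no-exclusion assumption. We drop both. As the discount factor $\delta$ tends to one, the broker's pure-strategy equilibrium payoffs converge to an interval. It runs from the lowest willingness to pay to the value of a static design problem with one family of credibility constraints. Allowing arbitrary mixed strategies, the commitment payoff can be approached if and only if a monopolist selling only the smallest dataset would serve every type. It is then approached at rate $(1-\delta)^{2/3}$, and this exponent is optimal. Otherwise the broker stays bounded away from the commitment payoff. He can still beat every mechanism that serves all types for sure, by keeping a few high-paying types waiting.
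\end{abstract}

\section{Introduction}

A seller of consumer data can limit a buyer's information rent in two ways. He can withhold some consumer profiles from buyers who value data little, or he can refuse to serve those buyers at all. Both instruments require him to resist improving his offer after a rejection. This paper asks how much of each survives when he cannot commit.

We use the model of \citet{li}. A broker proposes one dataset and one price in each period to a producer who privately knows her cost. Every producer type is willing to pay at least some $\um>0$. Li shows that, with enough patience, equilibrium payoffs fill the range from $\um$ almost up to the commitment payoff. He assumes increasing virtual costs, and he assumes that the revenue from posting a price for the full dataset rises with the number of types served. The second assumption removes the motive to exclude. It also supplies the punishment on which his construction rests, an immediate sale at $\um$. Li leaves open what happens without it.

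Our first result requires neither assumption. Read a probability of trade in a static mechanism as a discount factor, so that the mechanism assigns each type a date. Call the mechanism \emph{credible} if at each date the revenue still to come is at least what the broker would get by selling to all remaining types at $\um$. We show that pure-strategy equilibrium payoffs converge to the interval between $\um$ and the value of the best credible mechanisms. The same holds for all equilibria in which the broker does not randomize on the path of play.

Our second result covers all equilibria, pure or mixed, and gives the exact scope of the folk theorem. The commitment payoff can be approached if and only if $\um$ is a monopoly price for the \emph{smallest} dataset. The full dataset matters only for whether the lower endpoint is attained or missed by an amount of order $1-\delta$. When the condition on the smallest dataset fails, limited commitment has a cost that does not vanish with patience. Even then the broker can use delay to recover part of the gain from exclusion.

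The main obstacle is the punishment. An immediate sale at $\um$ need not be an equilibrium. The usual recursive construction of a Coasian equilibrium is also unavailable, because the types that accept an offer need not be those with the lowest costs. We give an explicit pure-strategy equilibrium that ends in two periods and holds the broker to $\um+O(1-\delta)$.

\subsection{Relation to Literature}

The closest work is \citet{li}, which builds on the static analysis of data sales in \citet{yang}. Besides the model, we take from Li the lower bound on continuation payoffs (Lemma~\ref{lem:floor}) and the immediate-sale equilibrium (Proposition~\ref{prop:punish}(a)). Our static benchmark extends his to irregular distributions by the demand-profile method of nonlinear pricing \citep{wilson}.

The paper also belongs to the literature on Coasian bargaining \citep{flt,gsw}. Supporting a path of offers by reversion to a Coasian equilibrium is the idea of \citet{adrep}, and reading bargaining outcomes as static mechanisms follows \citet{addirect}. \citet{lmsz} characterize an auctioneer's best limit payoff by an auxiliary design problem with a payoff floor. Our credibility constraint is of the same kind, but here the order in which types trade is itself a choice variable. \citet{akk} show, in veto bargaining, that a proposer can gain by dealing with types out of the usual order.

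Finally, when several varieties can be offered at once, \citet{ns} identify the best market-clearing profit as the limit of stationary equilibrium profits. We show that a broker restricted to single offers can strictly exceed the analogous benchmark whenever exclusion pays. \citet{whit} studies a different substitute for commitment, the joint sale of many independently valued goods.

\section{Model}\label{sec:model}

\subsection{Primitives}

\paragraph{Consumers.} Consumer values $v$ have distribution $F$ on $[\vl,\vh]$, with a density taking values in $[m,M]$, where $m>0$.

\paragraph{Producer.} The producer (she) has a private cost $c$. Its distribution $G$ on $[\cl,\ch]$ is differentiable, with density $g$ taking values in $[m,M]$. We assume $0\le\cl<\ch$ and $\vl<\ch<\vh$.\footnote{If $\vl\ge\ch$, there is only one dataset, and the game is the classical gap case.}

\paragraph{Dataset.} A dataset is a Borel set $B$ with $\Bl\subseteq B\subseteq\Bh$, where $\Bl:=[\ch,\vh]$ and $\Bh:=[\vl,\vh]$. We identify it with its indicator in $L^1(F)$. Type $c$ values it at
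\[
u(B,c):=\int_B(v-c)^+\dd F(v).
\]
Type $\ch$ values all datasets equally, at $\um:=u(\Bl,\ch)>0$. Put
\[
\uh:=u(\Bh,\cl),\qquad \kappa:=1-F(\ch),\qquad \hat v:=\ch+\um/\kappa,
\]
so that $u(\Bl,c)=\kappa(\hat v-c)$. For a dataset $B$, consider the no-exclusion condition
\[
\NE(B):\qquad u(B,c)\,G(c)\le\um\quad\text{for all }c\in[\cl,\ch].
\]
It says that $\um$ is an optimal posted price for $B$. Clearly $\NE(\Bh)$ implies $\NE(\Bl)$.

\citet{li} assumes that $\phi(c):=c+G(c)/g(c)$ is strictly increasing and that $\int_{v\ge c}(v-\phi(c))\dd F\ge0$ for every $c$. The latter says that $u(\Bh,c)G(c)$ is nondecreasing, so it implies $\NE(\Bh)$. We impose none of these conditions unless stated.

\subsection{Timing and Solution Concept}

In each period $t=0,1,\dots$ the broker (he) offers a pair $(B,p)$, with $p$ in a compact interval containing $[0,\uh+1]$. Acceptance in period $t$ ends the game, with payoffs $\delta^tp$ to the broker and $\delta^t(u(B,c)-p)$ to the producer. Perpetual rejection gives both zero. We take $\delta\in(0,1)$ and write $\eta:=1-\delta$. An offer at price $\uh+1$ is called \emph{unacceptable}.

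An equilibrium is a perfect Bayesian equilibrium in Borel behavioral strategies. Offers do not change the broker's belief. After any offer, he updates by Bayes' rule if rejection has positive probability. Let $SE(\delta)$ be the set of his equilibrium payoffs. Let $SE^d(\delta)\subseteq SE(\delta)$ be the payoffs of equilibria whose on-path offers are deterministic. This class contains all pure-strategy equilibria. It allows the producer to mix anywhere and the broker to mix off the path.

\section{Benchmarks}\label{sec:bench}

\subsection{Static Optimal Mechanism}

A mechanism measurably assigns to each type $c$ a probability of trade $q(c)\in[0,1]$, an allocation $a_c\in L^1(F)$, and an expected transfer $p(c)$. Here $a_c(v)$ is the probability of receiving profile $v$, so $0\le a_c\le q(c)$, and $a_c=q(c)$ on $\Bl$. The \emph{payoff function} of this contract is
\[
\ell_c(x):=\int a_c(v)(v-x)^+\dd F(v)-p(c).
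\]
The mechanism is \emph{feasible} if $U(x):=\ell_x(x)\ge\max\{0,\ell_c(x)\}$ for all types $c,x$. Its revenue is $\int p\dd G$. Let $\pi(G)$ be the largest feasible revenue, the \emph{commitment payoff}. Let $\pmc(G)$ be the largest feasible revenue subject to market clearing, $q\equiv1$.

\begin{proposition}\label{prop:static}
Let $\Phi(v):=\max_{x\in[\cl,\ch]}(v-x)G(x)$. Then
\[
\pi(G)=\kappa\Phi(\hat v)+\int_{\vl}^{\ch}\Phi\dd F,
\qquad
\pmc(G)=\um+\int_{\vl}^{\ch}\Phi\dd F>\um .
\]
In particular, $\pmc(G)=\pi(G)$ if and only if $\NE(\Bl)$ holds.
\end{proposition}

An equilibrium with trading date $\tau$ induces the mechanism
\[
(q(c),a_c,p(c))=\E\big[\delta^\tau(1,\one_{B_\tau},p_\tau)\mid c\big].
\]
It is feasible because each type can imitate any other or reject forever. Hence no equilibrium payoff exceeds $\pi(G)$ \citep[Corollary~1]{li}.

\subsection{Credible Mechanisms}

Now suppose that type $c$ trades at the date whose discount factor is $q(c)$. When the discount factor has fallen to $z$, the remaining types are those with $q(c)\le z$. Selling to them at once for $\um$ would bring $z\um$ from each. We call a feasible mechanism \emph{credible} if
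\begin{equation}\label{eq:cred}
S(z):=\int_{\{c\,:\,q(c)\le z\}}\big(p(c)-z\um\big)\dd G(c)\ \ge\ 0
\qquad\text{for all }z\in[0,1].
\end{equation}
Let $\pcr(G)$ be the supremum of revenue over credible mechanisms. We do not require $q$ to be monotone. An optimal market-clearing mechanism is credible, so
\[
\pmc(G)\le\pcr(G)\le\pi(G).
\]

\section{Main Results}\label{sec:main}

\begin{theorem}[The Limit Payoff Set]\label{thm:limit}
There is a constant $C$ such that, for every $\epsilon>0$ and all $\delta$ sufficiently close to one,
\[
\big[\um+C(1-\delta),\ \pcr(G)-\epsilon\big]\ \subseteq\ SE^d(\delta)\ \subseteq\ \big[\um,\ \pcr(G)+\epsilon\big].
\]
The payoffs on the left are attained in pure strategies.
\end{theorem}

Thus the temptation to sell at $\um$ is, in the limit, the only restriction that lack of commitment places on revenue from a deterministic path. The next theorem concerns all equilibria. Convergence of sets is in the Hausdorff metric.

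\begin{theorem}[The Scope of the Folk Theorem]\label{thm:scope}
\leavevmode
\begin{enumerate}
\item[(i)] If $\NE(\Bl)$ holds, then $\pcr(G)=\pi(G)$ and $SE(\delta)\to[\um,\pi(G)]$ as $\delta\to1$.
\item[(ii)] If $\NE(\Bl)$ fails, then
\[
\pmc(G)<\pcr(G)\le\liminf_{\delta\to1}\sup SE(\delta)\le\limsup_{\delta\to1}\sup SE(\delta)<\pi(G).
\]
\item[(iii)] If $\NE(\Bh)$ holds, then for each $\epsilon>0$ we have $[\um,\pi(G)-\epsilon]\subseteq SE(\delta)$ for all $\delta$ close to one. If it fails, there is $\gamma>0$ such that, for every $\delta$, all equilibrium payoffs are at least $\um+\gamma(1-\delta)$.
\end{enumerate}
\end{theorem}

Part (iii) shows that $\NE(\Bh)$ is necessary and sufficient for the exact conclusion of Theorem~1 in \citet{li}. Parts (i) and (ii) show that $\NE(\Bl)$ is necessary and sufficient for its limit version. When $\phi$ is increasing, $\NE(\Bl)$ reads $\phi(\ch)\le\hat v$, which is Li's inequality at the single type $\ch$.

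For example, let $G$ be uniform on $[0,1]$ and $F$ uniform on $[0,\vh]$. The folk theorem holds exactly when $\vh\ge3$. For $\vh=2$ we have $\um=24/96$, and $\pcr(G)$ lies strictly between $\pmc(G)=28/96$ and $\pi(G)=31/96$.

Both theorems rely on the following punishments. For a Borel set $A$ of types with $G(A)>0$, let $\Gamma(A)$ be the game with prior $G(\cdot\mid A)$, with the broker's payoff multiplied by $G(A)$.

\begin{proposition}\label{prop:punish}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $x<\ch$ and
\begin{equation}\label{eq:short}
\big(u(\Bh,c)-\um\big)\big(G(c)-G(x)\big)\le\um\big(1-G(c)\big)\quad\text{for all }c\in[x,\ch].
\end{equation}
Then, for every $\delta$ and $B$, the game $\Gamma([x,\ch])$ has a pure equilibrium in which all types accept the opening offer $(B,\um)$.
\item[(b)] For every type $y<\ch$ there are $C_y<\infty$ and $\delta_y<1$ with the following property. If $\delta\ge\delta_y$ and $A\supseteq(y,\ch]$, then $\Gamma(A)$ has a pure equilibrium that ends within two periods and gives the broker at most $\um G(A)+C_y(1-\delta)$.
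\end{enumerate}
\end{proposition}

Part (a) is Li's construction. Condition \eqref{eq:short} always holds for $x$ near $\ch$. In part (b), the broker first charges a markup of order $1-\delta$ and then offers a slightly trimmed dataset at $\um$. The trimming induces all but a short interval of types to pay the markup, so part (a) applies in the second period. The markup increases with the mass of remaining types, fast enough that further screening gains the broker nothing. A deviating dataset may be too small to trim. In that case the producer expects the full dataset next, and she rejects unless the price is very close to $\um$.

With this punishment, any finite path is sustainable if it ends with a short interval of types and satisfies \eqref{eq:cred} with some slack before then. The other main step shows that a mechanism which almost satisfies \eqref{eq:cred} can be made to satisfy it with slack, at a small cost. This step yields both inclusions in Theorem~\ref{thm:limit}.

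\section{Discussion}\label{sec:disc}

\subsection{Why Low-Cost Types Wait}

The inequality $\pmc(G)<\pcr(G)$ turns the failure of skimming to the broker's advantage. Suppose he postpones trade with the types he would like to exclude, to discount factor $1-d$. His gain is of order $d$. The delay is not credible by itself, since he would serve those types at once if they alone remained.

He therefore also postpones a mass of order $d$ of low-cost types. They pay well above $\um$, so selling at $\um$ in the meantime is no longer tempting. They are willing to wait because they receive a slightly larger dataset. Postponing each of them costs $O(d)$, so the total cost is $O(d^2)$.

\subsection{Speed of Convergence}

When the folk theorem holds, we can also say how small its error term is.

\begin{proposition}\label{prop:rate}
Suppose $\NE(\Bl)$ holds. There is a constant $C$ such that, for $\delta$ close to one,
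\[
\big[\um+C(1-\delta),\ \pi(G)-C(1-\delta)^{2/3}\big]\subseteq SE^d(\delta).
\]
If, in addition, $\phi$ is strictly increasing and continuously differentiable, there is $\gamma>0$ such that $\sup SE(\delta)\le\pi(G)-\gamma(1-\delta)^{2/3}$ for $\delta$ close to one.
\end{proposition}

A path of $n$ offers loses about $n^{-2}$ from coarse screening and about $n(1-\delta)$ from delay. The exponent comes from balancing the two.

\subsection{Random Offers}

One question remains open. If $\NE(\Bl)$ fails, we do not know whether randomizing on the path can raise the broker's limit payoff above $\pcr(G)$. Constraint \eqref{eq:cred} is not linear in the mechanism, so our upper bound does not extend by averaging over offer paths. Theorem~\ref{thm:scope}(ii) shows that randomization cannot restore the commitment payoff.

\section{Conclusion}

A patient broker without commitment can screen through dataset content at no loss in the limit. He cannot fully exclude, and he can delay only while enough high-paying types remain. The folk theorem therefore reaches the commitment payoff exactly when exclusion is unnecessary. In every case, constraint \eqref{eq:cred} determines what deterministic offers can earn.

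\appendix
\section{Proofs}

\subsection{Proofs of the Results in Section~\ref{sec:bench}}

Fix a feasible mechanism and let $D_c(x):=\int_{v\ge x}a_c\dd F$. Each $\ell_c$ is convex, and
\begin{equation}\label{eq:basic}
\ell_c'(x)=-D_c(x),\qquad \kappa q(c)\le D_c(x)\le1,\qquad p(c)=q(c)\um-\ell_c(\ch).
\end{equation}
The upper envelope $U$ is therefore convex, with subgradient $-D(c)$ at $c$, where $D(c):=D_c(c)$. So $D$ is nonincreasing and $U(c)=U(\ch)+\int_c^{\ch}D$. Since $U(\ch)\ge0$,
\begin{equation}\label{eq:rev}
\int p\dd G\le\int_{\cl}^{\ch}\Big[g(c)\int a_c(v)(v-c)^+\dd F(v)-D(c)G(c)\Big]\dd c .
\end{equation}

Let $\chi(v)$ be the largest maximizer in the definition of $\Phi(v)$. It is nondecreasing and right-continuous. For $v\le\cl$ we have $\Phi(v)=0$. For $v>\cl$ we have $\Phi(v)>0$ and $\cl<\chi(v)<v$. On $(\cl,\ch]$ the first-order condition gives $\phi(\chi(v))=v$, so $\chi$ is strictly increasing there.

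\begin{proof}[Proof of Proposition~\ref{prop:static}]
Let $V(k):=\hat v$ for $k\in[0,\kappa)$ and $V(k):=F^{-1}(1-k)$ for $k\in[\kappa,1]$. The inner integral in \eqref{eq:rev} equals $\int_0^1w(k)(V(k)-c)\dd k$ for a function $w$ with values in $[0,1]$ and integral $D(c)$. As $V$ is nonincreasing, this is at most $\int_0^{D(c)}(V(k)-c)\dd k$. Put $x_k:=\sup\{c:D(c)>k\}$, with $\sup\emptyset=\cl$. Fubini's theorem gives
\begin{equation}\label{eq:layers}
\int p\dd G\le\int_0^1\!\int_{\cl}^{x_k}\big[(V(k)-c)g(c)-G(c)\big]\dd c\dd k=\int_0^1(V(k)-x_k)G(x_k)\dd k .
\end{equation}
The last integrand is at most $\Phi(V(k))$. If $q\equiv1$, then $x_k=\ch$ for $k<\kappa$. This proves both upper bounds.

For $d\in[0,1]$, define a mechanism $\mathcal M_d$ by letting the producer choose from an additive price list:
\begin{itemize}
\item probability $1-d$ of receiving $\Bl$ costs $(1-d)\um$;
\item the remaining probability $d$ costs $d\,u(\Bl,\chi(\hat v))$;
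\item each profile $v\in(\cl,\ch)$ costs $v-\chi(v)>0$ per unit of $F$-mass.
\end{itemize}
It is optimal for type $c$ to buy the first item always, the second if $c\le\chi(\hat v)$, and profile $v$ if $c\le\chi(v)$. Since $\chi(v)\le\chi(\hat v)$, a type who buys any profile has $q=1$. So $\mathcal M_d$ is feasible. Its revenue is $(1-d)\um+d\kappa\Phi(\hat v)+\int_{\vl}^{\ch}\Phi\dd F$, and $d=1$ and $d=0$ attain the two bounds. Finally, $\kappa\Phi(\hat v)=\max_cu(\Bl,c)G(c)$, which equals $\um$ exactly under $\NE(\Bl)$.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:main}}

Write $r_B(c):=u(B,c)-\um$ and $r:=r_{\Bh}$. Then
\[
\kappa(\ch-c)\le r_B(c)\le\ch-c\le(1-G(c))/m .
\]
Fix $x^*\in(\max\{\cl,\vl\},\ch)$ with $1-G(x^*)\le m\um$. By the display, \eqref{eq:short} holds for every $x\in[x^*,\ch)$.

If $B'\subseteq B$, then $r_B-r_{B'}$ is nonincreasing, and $r_B-\delta^jr_{B'}$ is strictly decreasing for $j\ge1$. So whenever all later datasets are subsets of the current one, the producer optimally follows a cutoff rule, with lower costs accepting.

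The first lemma is essentially Lemmas 1 and 2 of \citet{li}.

\begin{lemma}\label{lem:floor}
At every history of every equilibrium, the price offered is almost surely at least $\um$, and the broker's continuation payoff is at least $\um$.
\end{lemma}

\begin{proof}
At a history $h$, let $c_h$ be the largest cost in the support of the belief. Let $U_h(c)$ be the continuation payoff of type $c$, which is $1$-Lipschitz in $c$. Let $e$ be the least nonnegative number such that, at every $h$, the offer satisfies $u(B,c_h)-p\le e$ almost surely.

Starting from $h$, almost surely every history $h'$ that is reached has $c_{h'}\le c_h$, so accepted offers satisfy $u(B,c_h)-p\le e$. Hence $U_h(c)\le e+c_h-c$ for almost every $c$ under the belief, and $U_h(c_h)\le e$.

Suppose an offer at $h$ with $u(B,c_h)-p>\delta e$ is rejected with positive probability, leading to $h'$. By continuity, type $c_{h'}$ weakly prefers rejection, so $u(B,c_{h'})-p\le\delta e$. This contradicts $c_{h'}\le c_h$. All such offers are therefore accepted for sure. None is optimal, because its price can be raised slightly. Thus $e\le\delta e$, so $e=0$. It follows that equilibrium prices are at least $\um$, and that any price below $\um$ would be accepted for sure.
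\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:punish}]
In both parts, each type accepts exactly when the current offer is at least as good for her as every later prescribed offer. This is sequentially rational. For the broker it suffices to check one-shot deviations.

\medskip\noindent\emph{Part (a).} The broker opens with $(B,\um)$. Afterwards he offers the most recent dataset at price $\um$. Type $c$ then accepts $(B',\um+\eta s)$ if and only if $s\le r_{B'}(c)$. Keeping the belief unchanged after a probability-zero rejection, the remaining types always form an interval $[x',\ch]$ with $x'\ge x$. An offer that all of them accept, or all reject, gains nothing. An offer with marginal type $c\in[x',\ch]$ gains
\[
\eta\big[r_{B'}(c)(G(c)-G(x'))-\um(1-G(c))\big]\le0 .
\]

\medskip\noindent\emph{Part (b).} We may assume $y\ge x^*$. Choose $y'\in(y,\ch)$ with $2(\ch-y')\le\kappa(\ch-y)$. Put
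\[
R:=r(\cl),\quad n_0:=G(y')-G(y),\quad K:=\frac{R+\um}{n_0^2},\quad \Delta:=r(y')-r_{\Bl}(y')>0,
\]
and assume $\eta(2K+R)\le\Delta$. Let $\mu(x):=G(A\cap[x,\ch])$. For $x\le y$ let $n(x):=G(A\cap[x,y'])$. Then $n(y)=n_0$ and $R\le Kn(x)\le K$.

\emph{Trimming.} Call $B$ \emph{large} if $r_B(y')-r_{\Bl}(y')\ge\eta K$. The same inequality then holds at $y$. The full dataset is large. Let $B$ be large, let $c\in\{y,y'\}$, and let $r_B(c)\le s\le r_B(c)+\delta K$. As $b$ goes from $c$ to $\ch$, the value $r_{B\cap[b,\vh]}(c)$ falls continuously from $r_B(c)$ to $r_{\Bl}(c)$. So there is a smallest $b\in[c,\ch]$ for which $B':=B\cap[b,\vh]$ satisfies
\[
r_B(c)-\eta s=\delta r_{B'}(c).
\]
Denote this dataset by $T(B,c,s)$. It makes $c$ indifferent between $(B,\um+\eta s)$ now and $(B',\um)$ next period. For $c=y'$ the value $s=Kn(x)$ is admissible, because $\eta K\le r_B(y')\le R$.

\emph{Prescribed play.} A state is a pair $(x,\hat B)$ with $x\le y$ and $\hat B$ large. The belief is $G(\cdot\mid A\cap[x,\ch])$, and the initial state is $(\cl,\Bh)$. The broker offers $(\hat B,\um+\eta Kn(x))$, and types $c\le y'$ accept. Play then follows part (a), with opening dataset $T(\hat B,y',Kn(x))$. Write the broker's payoffs as $\um\mu(x)+\eta w$, and call $w$ the \emph{excess}. Prescribed play has excess
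\[
w(x):=Kn(x)^2-\um\mu(y')\in[R,K].
\]

\emph{Deviations.} Any other offer $(B,\um+\eta s)$ falls into one of four cases.

\begin{enumerate}
\item \emph{$s\le r_B(y)$.} Play continues as in part (a), with dataset $B$. Types with $r_B(c)\ge s$ accept. The rest form an upper subinterval of $[y,\ch]$; if it is null, take the belief to be $G(\cdot\mid[y,\ch])$. The excess is at most $R\le w(x)$.

\item \emph{$B$ is large and $r_B(y)<s\le r_B(y)+\delta Kn_0$.} Play continues as in part (a), with dataset $T(B,y,s)$, so types $c\le y$ accept. Since $s\le K(n(x)+n_0)$, the excess is
\[
s(n(x)-n_0)-\um\mu(y)\le Kn(x)^2-\um\mu(y')=w(x).
\]

\item \emph{$B$ is large and $s>r_B(y)+\delta Kn_0$.} The function $r_B+\delta Kn$ is continuous and strictly decreasing on $[x,y]$. If it equals $s$ at some $x'$, the next state is $(x',B)$. Type $x'$ is indifferent, so types $c\le x'$ accept. Since $s\le K(n(x)+n(x'))$, the excess is
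\[
s\big(n(x)-n(x')\big)+\delta w(x')-\um\mu(x')\le K\big(n(x)^2-n(x')^2\big)+w(x')=w(x).
\]
Otherwise $s>r_B(x)+\delta Kn(x)$, and the next state is $(x,B)$. All types $c\ge x$ reject, and the broker only loses a period.

\item \emph{$B$ is not large and $s>r_B(y)$.} The next state is $(x,\Bh)$. We show that every type rejects, so again the broker only loses a period.

For $c\le y'$ we have $r(c)-r_B(c)\ge\Delta-\eta K\ge\eta(K+R)$. Waiting one period yields $\delta(r(c)-\eta Kn(x))\ge r_B(c)$, which beats accepting.

For $c\ge y'$, let $B'=T(\Bh,y',Kn(x))=[b,\vh]$. Then $r_{B'}(y')\ge r(y')-\eta K\ge r_B(y')$. On $[b,\ch]$ we have $r_{B'}=r\ge r_B$. On $[y',b]$, $r_{B'}$ is affine and $r_B$ is convex. Hence $r_{B'}\ge r_B$ on $[y',\ch]$. Waiting two periods yields at least
\[
\delta^2r_B(c)\ge r_B(c)-2\eta(\ch-y')>r_B(c)-\eta s,
\]
because $s>r_B(y)\ge\kappa(\ch-y)$.
\end{enumerate}

No deviation is profitable. Beliefs obey Bayes' rule. All transitions are Borel, since cutoffs and trimming points are smallest roots of jointly continuous equations. We may take $C_y=K$, which does not depend on $A$.
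\end{proof}

A \emph{finite path} consists of offers $(B_i,p_i)$ at dates $t_1<\dots<t_n$, with $p_n=\um$, and unacceptable offers at all other dates before $t_n$. Each type takes the earliest of her best offers. Let $Q(c)$ be the discount factor and $P(c)$ the discounted price of her choice. Define $\widetilde S(z)$ as in \eqref{eq:cred}, with $(Q,P)$ in place of $(q,p)$.

\begin{lemma}\label{lem:path}
\leavevmode
\begin{enumerate}
\item[(a)] Let $y<\ch$ and $\delta\ge\delta_y$. Suppose the last offer of a finite path is taken by the types $(x,\ch]$, where $x^*\le x\le y$, and that $\widetilde S(\delta^t)\ge C_y\eta$ for all $t<t_n$. Then the path is played in a pure equilibrium.
\item[(b)] If $W$ and all points of $[\delta\Pi,\Pi]$ are pure equilibrium payoffs, then so are all points of $[W,\Pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From date $t_n$ on, use Proposition~\ref{prop:punish}(a). At a date $t<t_n$ with remaining types $A$, treat any deviation as the opening offer in the equilibrium of Proposition~\ref{prop:punish}(b). Discounted to date zero, it earns at most $\delta^t(\um G(A)+C_y\eta)$. Conforming earns $\delta^t\um G(A)+\widetilde S(\delta^t)$.

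(b) Any point of $[W,\Pi]$ has the form $\delta^k\Pi'$ with $\Pi'\in[\delta\Pi,\Pi]$. Let the broker make $k$ unacceptable offers and then play the equilibrium worth $\Pi'$. Treat any earlier deviation as the opening offer in the equilibrium worth $W$.
\end{proof}

\begin{lemma}\label{lem:repair}
For every $\epsilon>0$ there is $\zeta>0$ with the following property. Given a feasible mechanism with $S\ge-\zeta$ on $[0,1]$, there is a feasible mechanism, with revenue lower by at most $\epsilon$, such that:
\begin{enumerate}
\item[(i)] $q$ has a minimum $\ql>0$, attained on a neighborhood of $\ch$, and type $\ch$ has the contract $(\ql,\ql\one_{\Bl},\ql\um)$;
\item[(ii)] $\ell_c(x)<U(x)$ whenever $c\ne x$;
\item[(iii)] $S(z)\ge\zeta$ for all $z\in[\ql,1]$.
\end{enumerate}
In particular, the new mechanism is credible.
\end{lemma}

\begin{proof}
Raising all transfers by $U(\ch)$, we may assume $U(\ch)=0$.

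\medskip\noindent\textbf{Step 1. Serving the highest costs together.}
Fix $y\in(\cl,\ch)$. Let $z_0:=\sup_{[y,\ch]}q$ and $L(x):=z_0\kappa(\ch-x)$. By \eqref{eq:basic} and monotonicity, $D(y)\ge z_0\kappa$. Put
\[
x_0:=\sup\{c:D(c)\ge z_0\kappa\}\ge y,\qquad K:=\int_{x_0}^{\ch}(z_0\kappa-D(c))\dd c .
\]
Then $K=L(x_0)-U(x_0)=\max(L-U)$. Using $D\ge\kappa q$ and $g\ge m$,
\begin{equation}\label{eq:K}
0\le K\le\ch-y,\qquad mK\le\int(z_0-q)^+\dd G .
\end{equation}

Define new contracts, with probabilities of trade $\tilde q:=\max\{q,z_0\}$, transfers $\tilde p$, and payoff functions $\tilde\ell_c$, as follows.
\begin{itemize}
\item A type $c\ge x_0$ gets $(z_0,z_0\one_{\Bl},z_0\um)$, so $\tilde\ell_c=L$.
\item A type $c<x_0$ with $q(c)\ge z_0$ keeps her allocation and pays $p(c)-K$.
\item For $c<x_0$ with $q(c)<z_0$, we have $D_c(c)\ge z_0\kappa>D_c(\ch)$. Take the largest $b\in[c,\ch]$ with $D_c(b)=z_0\kappa$. Give her the allocation $z_0\one_{\Bl}+a_c\one_{\{v<b\}}$, with the transfer that makes $\tilde\ell_c=\ell_c+K$ on $[\cl,b]$. Beyond $b$, $\tilde\ell_c$ follows the tangent to $\ell_c+K$ at $b$.
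\end{itemize}
For $c<x_0$ we have $\tilde\ell_c\le\ell_c+K\le U+K$, with equality at $c$. The slope of $\tilde\ell_c$ is at most $-z_0\kappa$, so also $\tilde\ell_c\le L$ on $[x_0,\ch]$. Since $L\le U+K$ everywhere, the new mechanism is feasible.

Next, $\tilde\ell_c(\ch)\le\ell_c(\ch)+K$ for all $c\neq x_0$. We have just shown this for $c<x_0$. For $c>x_0$, convexity gives
\[
\ell_c(\ch)\ge U(c)-D(c)(\ch-c)\ge U(c)-L(c)\ge-K,
\]
while $\tilde\ell_c(\ch)=0$. By \eqref{eq:basic}, therefore, $\tilde p\ge p+(z_0-q)^+\um-K$ almost everywhere. Revenue falls by at most $\ch-y$.

For $z\ge z_0$, the sets $\{\tilde q\le z\}$ and $\{q\le z\}$ coincide, and their mass $\mu$ is at least $1-G(y)$. Let $\mu_0:=\min\{1,m\um\}$. By \eqref{eq:K}, the new value of $S(z)$ is at least
\begin{equation}\label{eq:step1}
-\zeta+K(m\um-\mu)\ \ge\ -\zeta-(\ch-y)\one_{\{\mu>\mu_0\}} .
\end{equation}

\medskip\noindent\textbf{Step 2. Creating slack.}
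Let $\beta(c):=\ch-\lambda(\ch-c)$, with $\lambda\in(0,1)$ so small that $\beta(\cl)>\vl$. Consider the mechanism that sells $\Bl$ for $\um$ and each profile $v\in[\beta(\cl),\ch)$ for $v-\beta^{-1}(v)>0$. Type $c$ has the unique best dataset $[\beta(c),\vh]$, so this mechanism satisfies (ii). It has $q\equiv1$, and its markup $\theta:=p-\um$ is decreasing and positive on $[\cl,\ch)$. On any set of types of mass $\mu>0$, the markup integrates to at least
\[
\Theta(\mu):=\int_{G^{-1}(1-\mu)}^{\ch}\theta\dd G>0 .
\]

Take the convex combination with weight $\alpha\in(0,1)$ on this mechanism and $1-\alpha$ on that of Step~1. It is feasible and satisfies (i) and (ii), with $\ql=(1-\alpha)z_0+\alpha$. By \eqref{eq:step1}, for $z\in[z_0,1]$ it has
\[
S\big((1-\alpha)z+\alpha\big)\ge\alpha\Theta(\mu)-\zeta-(\ch-y)\one_{\{\mu>\mu_0\}} .
\]
Choose $\alpha\le\epsilon/(2\uh)$, then $y$ with $\ch-y\le\frac12\min\{\epsilon,\alpha\Theta(\mu_0)\}$, and then $\zeta:=\alpha\Theta(1-G(y))/4$. These choices do not depend on the given mechanism. The right side above is at least $\alpha\Theta(\mu)/2-\zeta\ge\zeta$. The total loss of revenue is at most $\ch-y+\alpha\uh\le\epsilon$.
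\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Constants in $O(\cdot)$ depend only on the primitives.

\medskip\noindent\textbf{Step 1. The second inclusion.}
Payoffs are at least $\um$ by Lemma~\ref{lem:floor}. Take an equilibrium with deterministic on-path offers $(B_t,p_t)$ and trading date $\tau$. The same lemma gives
\begin{equation}\label{eq:dyn}
\E\big[(\delta^\tau p_\tau-\delta^t\um)\one_{\{\tau\ge t\}}\big]\ge0\qquad\text{for all }t.
\end{equation}

We first remove the producer's randomization. Choose $N$ with $\delta^N\le\eta$, and regard all dates from $N$ on, including never, as one option. Group the types by which of the $N+1$ options they use with positive probability. Since $G$ is atomless, each group can be split among its options so that every option keeps its mass. A type assigned to the last option takes the earliest date in it that she uses. On the null set of types who use off-path dates, assign instead a best choice among the on-path dates and never.

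Giving a type with date $t$ the contract $\delta^t(1,\one_{B_t},p_t)$ now defines a feasible mechanism. Its revenue is within $O(\eta)$ of the equilibrium payoff. For $z\ge\delta^N$, let $t$ be the first date with $\delta^t\le z$. Then $t\le N$ and $z-\delta^t\le\eta$, so \eqref{eq:dyn} gives $S(z)\ge-O(\eta)$. For $z<\delta^N$ the integrand of $S(z)$ is itself $O(\eta)$. For small $\eta$, Lemma~\ref{lem:repair} with $\epsilon/2$ thus bounds the payoff by $\pcr(G)+\epsilon/2+O(\eta)$.

\medskip\noindent\textbf{Step 2. A finite menu.}
By Lemma~\ref{lem:repair}, there is a mechanism satisfying (i)--(iii) with revenue at least $\pcr(G)-\epsilon/2$. Fix a small $\rho>0$. Lusin's theorem gives a compact set $Z\subseteq[\cl,\ch)$ with $G(Z)\ge1-\rho$ on which $q$, $p$, $c\mapsto a_c$ and $\one_{\{q=\ql\}}$ are continuous. Add $\ch$ to $Z$ as an isolated point. By (ii) and compactness, there is $\xi>0$ such that, for $c,c'\in Z$, the inequality $\ell_{c'}(c)\ge U(c)-\xi$ implies
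\begin{equation}\label{eq:robust}
|q(c')-q(c)|\le\rho,\qquad |p(c')-p(c)|\le\rho,\qquad q(c')=\ql\iff q(c)=\ql .
\end{equation}

Choose distinct $c_1,\dots,c_n\in Z$ that are $\xi/4$-dense in $Z$, with $q(c_1)\ge\dots\ge q(c_n)$ and $c_n=\ch$. By (i), for small $\rho$ we can arrange that $c_{n-1}>x^*$ and $q(c_{n-1})=\ql$. By (ii) and \eqref{eq:basic}, $p(c)>q(c)\um$ for every $c<\ch$.

Call a finite path of $n$ offers \emph{$\omega$-close} if $(B_n,p_n)=(\Bl,\um)$, $t_n=t_{n-1}+1$, and for all $i$ and $x$,
\[
|\delta^{t_i}-q(c_i)|\le\omega,\quad |\delta^{t_i}p_i-p(c_i)|\le\omega,\quad |\delta^{t_i}(u(B_i,x)-p_i)-\ell_{c_i}(x)|\le\omega .
\]

\medskip\noindent\textbf{Step 3. Close paths are equilibrium paths.}
Take $\omega\le\min\{\rho,\xi/4\}$ small. By (ii), each offer $i$ of an $\omega$-close path is taken by a neighborhood of $c_i$ that does not depend on $\omega$, $\delta$ or the path. The last offer has strictly the flattest payoff function, so it is taken by an interval $(x,\ch]$. It follows that $x^*\le x\le y$ for a fixed $y<\ch$.

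The functions $U$ and $\ell_c$ are $1$-Lipschitz, so each $c\in Z$ has $\max_j\ell_{c_j}(c)\ge U(c)-\xi/2$. If she takes offer $i$, then $\ell_{c_i}(c)\ge U(c)-\xi$, and \eqref{eq:robust} applies. Thus $|Q-q|\le2\rho$ and $|P-p|\le2\rho$ on $Z$. For small $\rho$, the path earns at least $\pcr(G)-\epsilon$.

Now write
\[
\widetilde S(z)=\int_{\{Q\le z\}}(P-Q\um)\dd G-\um\int(z-Q)^+\dd G,
\]
and write $S$ in the same way. For small $\omega$ we have $P-Q\um\ge0$. Let $z=\delta^t$ with $t<t_n$.
\begin{itemize}
\item If $z\ge\ql+\omega$, put $z':=\max\{\ql,z-2\rho\}$. By \eqref{eq:robust}, every $c\in Z$ with $q(c)\le z'$ has $Q(c)\le z$. Hence $\widetilde S(z)\ge S(z')-O(\rho)\ge\zeta/2$ for small $\rho$.
\item If $z<\ql+\omega$, then $(z-Q)^+\le2\omega$. Since $t\le t_{n-1}$, the fixed neighborhood of $c_{n-1}$ has not yet traded. If $\nu>0$ is its mass, then $\widetilde S(z)\ge\nu\,(p(c_{n-1})-\ql\um)-O(\omega)$.
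\end{itemize}
Fixing $\omega$ small enough, $\widetilde S(z)$ is bounded below by a positive number independent of $\delta$. By Lemma~\ref{lem:path}(a), for $\delta$ near one every $\omega$-close path is played in a pure equilibrium.

\medskip\noindent\textbf{Step 4. Filling the interval.}
Let $t_i:=i+\lceil\log q(c_i)/\log\delta\rceil$ and $p_i:=p(c_i)/q(c_i)$. Divide $[\vl,\ch]$ into intervals of length at most $\omega/4$. Let $B_i$ contain, in each of them, the same $F$-mass as $a_{c_i}/q(c_i)$. For $\delta$ near one, this path is $\omega/2$-close.

Take $y_1\in(y,\ch)$, and let $J\subseteq[y_1,\ch]$ be an interval with half the $F$-mass of $[y_1,\ch]$. Replace $B_{n-1}\cap[y_1,\ch)$ by $J$, and raise $p_{n-1}$ by $\int_J(v-y_1)\dd F$. If $y_1$ is fixed close enough to $\ch$, the path is $\omega$-close for every position of $J$. The payoffs of types $c\le y_1$ do not depend on that position, and types $c>y_1$ take the last offer. So sliding $J$ changes no choice. It moves revenue continuously over an interval whose length is bounded away from zero as $\delta\to1$.

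For $\delta$ near one, this interval contains some $[\delta\Pi,\Pi]$ with $\Pi\ge\pcr(G)-\epsilon$. Proposition~\ref{prop:punish}(b) provides a pure equilibrium payoff $W\le\um+C_{x^*}\eta$. Lemma~\ref{lem:path}(b) completes the proof, with $C=C_{x^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scope}]
\emph{Part (i)} follows from Proposition~\ref{prop:static}, Theorem~\ref{thm:limit}, and $SE(\delta)\subseteq[\um,\pi(G)]$.

\medskip\noindent\emph{Part (ii), first inequality.}
Pick $v_0\in(\max\{\cl,\vl\},\ch)$. Since $\chi(v_0)<v_0$ and $\chi$ is right-continuous, there are $v_0<v_1<v_2<v_3<\ch$ with $\chi(v_3)<v_0$. Let
\[
H:=(\chi(v_1),\chi(v_2))\neq\emptyset,\qquad \gamma:=(v_0-\chi(v_3))(F(v_3)-F(v_2))>0 .
\]
In $\mathcal M_d$, a type $c\in H$ has $c<v_0$ and receives for sure a dataset $[b,\vh]$ with $b\in[v_1,v_2]$. Each profile in $[v_2,v_3]$ costs at least $v_0-\chi(v_3)$ more than it is worth to any type $x\ge v_0$. So $c$ pays at least $\um+\gamma$, and every type $x\ge v_0$ prefers her own contract to that of $c$ by at least $\gamma$.

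Change the contract of $c$ so that she receives $[b',\vh]$ with probability $1-d$, where $(1-d)(1-F(b'))=1-F(b)$. For small $d$ we have $b'\ge v_0$. The old and new payoff functions then have the same constant slope on $[\cl,v_0]$, and we set the transfer to make them equal there. The transfer and the payoff function change by $O(d)$, uniformly on $H$. So feasibility is preserved for small $d$.

Make this change on a subset of $H$ of mass $2d\um/\gamma$. Revenue is then
\[
\pmc(G)+d\,\big(\pi(G)-\pmc(G)\big)-O(d^2)>\pmc(G)
\]
for small $d$, which also gives $S(1)>0$. For $z<1-d$, $S(z)=0$. For $z\in[1-d,1)$, the integrand of $S(z)$ is at least $\gamma/2$ on the changed types and at least $-d\um$ on the others, so $S(z)\ge0$. The mechanism is credible, and $\pcr(G)>\pmc(G)$.

\medskip\noindent\emph{Part (ii), remaining inequalities.}
By Theorem~\ref{thm:limit}, only the last needs proof. Take any equilibrium with $\delta\ge1/2$. Inequality \eqref{eq:dyn} still holds, by averaging Lemma~\ref{lem:floor} over histories. Let $\theta:=\um/\uh\in(0,1)$, and let $N$ be minimal with $\delta^N\le\theta/2$, so that $\delta^N\ge\theta/4$. Accepted prices are at most $\uh$, so \eqref{eq:dyn} gives
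\[
\theta\Pr(\tau\ge t)\le\Pr(\tau\ge t)-(1-\delta^N)\Pr(\tau\ge t+N).
\]
Hence $\Pr(\tau\ge jN)\le\beta^j$, where $\beta:=(1-\theta)/(1-\theta/2)<1$.

As $\NE(\Bl)$ fails, there are $y<\ch$ and $\gamma'>0$ with $(\hat v-x)G(x)\le\Phi(\hat v)-\gamma'$ on $[y,\ch]$. Choose $j$ with $\beta^j<1-G(y)$. The induced mechanism satisfies
\[
\int_y^{\ch}q\dd G\ge q_0:=(\theta/4)^j\big(1-G(y)-\beta^j\big)>0 .
\]
Thus $D(y)\ge\kappa q_0$, so $x_k\ge y$ for all $k<\kappa q_0$ in \eqref{eq:layers}. The payoff is at most $\pi(G)-\gamma'\kappa q_0$, and this bound does not depend on $\delta$.

\medskip\noindent\emph{Part (iii).}
Condition $\NE(\Bh)$ is \eqref{eq:short} with $x=\cl$. If it holds, we can take $W=\um$ in Step~4 above, and $\pcr(G)=\pi(G)$ by part (i).

If it fails, choose $c$ with $\gamma:=u(\Bh,c)G(c)-\um>0$, and consider the opening offer $(\Bh,\um+\eta r(c))$. By Lemma~\ref{lem:floor}, type $x$ gets at most $\delta r(x)$ from rejecting, so all types $x<c$ accept. By the same lemma, a rejection is worth at least $\delta\um$ to the broker. The offer therefore earns at least
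\[
G(c)\big(\um+\eta r(c)\big)+(1-G(c))\,\delta\um=\um+\gamma\eta .\qedhere
\]
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:disc}}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Let $n:=\lceil\eta^{-1/3}\rceil$.

\medskip\noindent\textbf{Step 1. Attaining the rate.}
Fix $y,y_1$ with $\max\{x^*,\chi(\ch)\}<y<y_1<\ch$. Let $\lambda:=\Lambda n\eta$ for a constant $\Lambda$ chosen below, and take $\eta$ so small that $\ch-\lambda>y_1$. Let $v_0<\dots<v_{n-1}$ be equally spaced from $\max\{\cl,\vl\}$ to $\ch-\lambda$, and let $v_n:=\ch$. Put $c_j:=\chi(v_j)$ for $j<n$ and $c_n:=y$.

In period $j-1$, for $j=1,\dots,n+1$, offer $B_j:=[v_{j-1},\vh]$. The last price is $\um$, and the others make $c_j$ indifferent between offers $j$ and $j+1$. The datasets are nested, so for $j\le n$ the types taking one of the first $j$ offers are those with $c\le c_j$. The discounted prices satisfy $P_{n+1}=\delta^n\um$ and
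\[
P_j-P_{j+1}=\delta^{j-1}u(B_j,c_j)-\delta^ju(B_{j+1},c_j)\ge\delta^n\int_{v_{j-1}}^{v_j}(v-c_j)^+\dd F .
\]
Revenue equals $P_{n+1}+\sum_{j=1}^nG(c_j)(P_j-P_{j+1})$. For $1\le j<n$ and $v\in[v_{j-1},v_j]$, optimality of $c_j$ at $v_j$ gives
\[
\Phi(v)-(v-c_j)G(c_j)\le(v_j-v)\big(G(c_j)-G(\chi(v))\big)\le(v_j-v_{j-1})\big(G(c_j)-G(c_{j-1})\big).
\]
Integrating and summing, revenue is at least
\[
\pmc(G)-O(n\eta+\lambda+n^{-2})=\pi(G)-O(\eta^{2/3}).
\]

Now replace $[\ch-\lambda,\ch)$ in $B_n$ by any interval $J\subseteq[y_1,\ch]$ of the same $F$-mass. Adjust the $n$th price to keep the payoffs of types $c\le y_1$ fixed. Types above $y$ still prefer the last offer, so no choice changes. Sliding $J$ lowers revenue continuously over an interval of length of order $\lambda$, which is much larger than $\eta$.

On each of these paths, every discounted price is at least $\delta^n\um$. The types in $(\chi(\ch),y]$ stay until period $n-1$ and pay at least $\delta^nm\lambda(y_1-y)$ more. So, for $t<n$,
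\[
\widetilde S(\delta^t)\ge\big(G(y)-G(\chi(\ch))\big)\,\delta^nm\lambda(y_1-y)-n\eta\um\ge C_y\eta
\]
if $\Lambda$ is large and $\eta$ is small. Both parts of Lemma~\ref{lem:path}, with $W$ from Proposition~\ref{prop:punish}(b), give the inclusion.

\medskip\noindent\textbf{Step 2. Optimality of the rate.}
Let
\[
\Psi(B,c):=\int_{B\cap[c,\vh]}(v-\phi(c))\dd F,\qquad \Psi^*(c):=\max_B\Psi(B,c).
\]
Condition $\NE(\Bl)$ gives $\phi(\ch)\le\hat v$, so $\Psi^*(c)\ge\kappa(\hat v-\phi(c))\ge0$. The optimal mechanism $\mathcal M_0$ gives almost every type a maximizer of $\Psi(\cdot,c)$, so $\pi(G)=\int\Psi^*\dd G$. By \eqref{eq:rev}, any equilibrium payoff falls short of $\pi(G)$ by at least the expectation of the nonnegative loss $\Psi^*(c)-\delta^\tau\Psi(B_\tau,c)$.

Choose a short compact interval $I$ of types on which $\phi'>0$ and $\max\{\vl,\max I\}<\phi<\ch$. On $I$ we have $\Psi^*\ge\um$. For $c<c'$ in $I$, a profile between $\phi(c)$ and $\phi(c')$ should go to $c$ but not to $c'$. So for any $B$, the shortfalls $\Psi^*-\Psi(B,\cdot)$ at $c$ and $c'$ add up to at least
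\[
\int_{\phi(c)}^{\phi(c')}\min\{v-\phi(c),\phi(c')-v\}\dd F\ge\gamma_1(c'-c)^2
\]
for a constant $\gamma_1>0$. The types in $I$ whose shortfall from $B$ is at most $\gamma_2n^{-2}$ therefore lie in an interval of length $\sqrt{2\gamma_2/\gamma_1}/n$. For a small constant $\gamma_2>0$, any $n$ such intervals have total mass at most $G(I)/2$.

A nonterminal history consists only of past offers. So the broker's whole sequence of offers can be drawn in advance, independently of $c$. For each draw, a mass of at least $G(I)/2$ of types in $I$ has a shortfall above $\gamma_2n^{-2}$ from each of the first $n$ datasets. Whether such a type trades before period $n$ or not, her loss is at least $\min\{\gamma_2n^{-2},(1-\delta^n)\um\}$. This is bounded below by a positive multiple of $\eta^{2/3}$.
\end{proof}

\end{document}
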